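\documentclass[floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Measuring the orientation and shape of a known pulsar from its two gravitational-wave harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutron star with a pinned superfluid can radiate at once and twice its spin frequency. The six parameters of this signal are at present estimated by nonlinear fitting or by stochastic sampling. We give an estimator in closed form and prove that it attains the Cram\'er--Rao bound up to a relative error of order $1/\rho_*$, where $\rho_*$ is the signal-to-noise ratio in the weaker circular polarization. The bound is uniform in the orientation and in the relative strength of the harmonics, and no threshold on the total signal-to-noise ratio can replace it. We construct confidence regions whose coverage is exact at every signal strength, with both noise variances unknown, and which approach the Fisher ellipsoids for large $\rho_*$. Finally, we show that the waveform places no upper limit on the differences of the principal moments of inertia, find the sharp lower limits, and determine when a triaxial star can be told from a biaxial one.
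\end{abstract}

\maketitle

\section{Introduction}

A spinning neutron star that is not symmetric about its rotation axis emits continuous gravitational waves (GWs), and their measurement would probe the stresses that deform it. Rotation about a principal axis of inertia gives radiation at twice the spin frequency $\Omega$. A precessing biaxial star radiates near both $\Omega$ and $2\Omega$ \cite{ZS}. Jones \cite{Jones10} showed that a pinned superfluid lets a triaxial star rotate steadily about a non-principal axis. Any known pulsar could therefore emit both harmonics.

The signal is linear in eight amplitudes, which are not independent. Detection statistics usually ignore this and add the $\mathcal F$-statistics of the two harmonics \cite{JKS,Sun}. Bejger and Kr\'olak \cite{BK} estimated the six independent parameters by a nonlinear least squares fit to the eight amplitudes. In their simulations the estimates were nearly unbiased and had the Fisher-matrix variances above a signal-to-noise ratio (SNR) of about 8.

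Jones \cite{Jones15} then analysed the degeneracies of the model, in which one waveform corresponds to a one-parameter family of stars. Pitkin et al.\ \cite{Pitkin} developed the Bayesian nested sampling analysis on which the LIGO--Virgo two-harmonic searches build \cite{LVC19,LVC22}. They found that triaxial and biaxial stars can be hard to separate even at high SNR. They also suggested that the difference $I_2-I_1$ of the two smaller moments of inertia may only ever admit upper limits. To our knowledge, no method for this signal has a proven accuracy that is uniform over its parameters, or exact coverage at finite SNR.

We obtain four results.
\begin{enumerate}
\item The nonlinear fit can be replaced by explicit formulas, with an error bound valid for all signals and noise realizations (Theorem~\ref{th:est}). The bound depends on the SNR $\rho_*$ in the weaker circular polarization. No estimator can make do with a large total SNR alone (Proposition~\ref{pr:floor}).
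\item There are explicit confidence regions with exact coverage at every SNR, which reduce to the Fisher ellipsoids for large $\rho_*$ (Theorem~\ref{th:conf}).
\item The waveform gives lower limits, and only lower limits, on $I_2-I_1$ and $I_3-I_1$. The sharp limits follow from the minimum and maximum of one trigonometric polynomial (Theorem~\ref{th:shape}).
\item One explicit quantity decides whether triaxiality can be established (Theorem~\ref{th:triax}).
\end{enumerate}

Several tools are borrowed. Circular-polarization coordinates for a single harmonic were developed by Whelan et al.\ \cite{Whelan}. The role of the second circular polarization is known for compact binaries \cite{Usman,Fairhurst}. Exact regions based on projected residuals go back to nonlinear regression \cite{Hartley}. Ours combine the Anderson--Rubin \cite{AR} and Kleibergen \cite{Kleibergen} statistics conditionally, following Moreira \cite{Moreira} and Andrews \cite{Andrews}. We adapt that construction to two unknown variances and prove uniform bounds on the size of the regions.

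Section~\ref{s:signal} describes the signal and Sect.~\ref{s:like} its likelihood. Section~\ref{s:snr} relates $\rho_*$ to the geometry of the model, and Sect.~\ref{s:fisher} treats the Fisher matrix. The estimator is given in Sect.~\ref{s:method} and the confidence regions in Sect.~\ref{s:conf}. Section~\ref{s:shape} concerns the moments of inertia, and Sect.~\ref{s:concl} concludes.

\section{The signal in terms of circular polarizations}
\label{s:signal}

We use the model of \cite{BK}. The response at the harmonic $l=1,2$ is
\be
s_l(t)=\re\big\{[\alpha_l\,a(t)+\alpha'_l\,b(t)]\,e^{il\phi(t)}\big\},
\ee
where the modulation functions $a,b$ and the phase $\phi$ are known. In terms of the eight real amplitudes of \cite{BK}, $\alpha_l=A_{l1}-iA_{l3}$ and $\alpha'_l=A_{l2}-iA_{l4}$. Their expressions for these amplitudes are equivalent to
\be
\label{eq:pol}
\alpha_1\pm i\alpha_1'=\pm\tfrac12 G\sin\iota\,(1\pm\cos\iota)\,e^{\pm2i\psi_o},\qquad
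\alpha_2\pm i\alpha_2'=\tfrac12 H(1\pm\cos\iota)^2e^{\pm2i\psi_o}.
\ee
Here $\iota\in(0,\pi)$ is the inclination and $\psi_o$ is the polarization angle. The complex numbers $G=G_1+iG_2$ and $H=H_1+iH_2$ are
\be
\label{eq:GH}
\begin{aligned}
G&=\tfrac12\big[(h_0-h_1\cos^2\psi)\sin2\theta-ih_1\sin\theta\sin2\psi\big]e^{i\phi_o},\\
H&=-\big[h_1(\cos^2\theta\cos^2\psi-\sin^2\psi)+h_0\sin^2\theta+ih_1\cos\theta\sin2\psi\big]e^{2i\phi_o}.
\end{aligned}
\ee
The angles $\theta,\psi,\phi_o$ are the Euler angles of the crust. For a star at distance $r$, $h_0=4\Omega^2(I_3-I_1)/r$ and $h_1=4\Omega^2(I_2-I_1)/r$.

Let us introduce
\be
y=\operatorname{artanh}\cos\iota,\qquad \beta=2\psi_o,\qquad \zeta_l=ly+i\beta,\qquad
\A_{l\pm}=(\pm1)^l(\alpha_l\pm i\alpha'_l).
\ee
Since $1\pm\cos\iota=e^{\pm y}\sin\iota$, Eq.~(\ref{eq:pol}) becomes
\be
\label{eq:model}
\A_{l\pm}=c_l\,e^{\pm\zeta_l},\qquad c_1=\tfrac12G\sin^2\iota,\qquad c_2=\tfrac12H\sin^2\iota .
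\ee
We call a vector $\A=(\A_1,\A_2)\in\mathbb C^2\times\mathbb C^2$ of this form a signal, and $o=(y,\beta)$ its orientation. The signal is unchanged by
\be
\label{eq:sym}
(\beta,G,H)\to(\beta+\pi,-G,-H).
\ee
We therefore take $\beta$ modulo $\pi$ and always compare the nearest representatives.

\section{The likelihood}
\label{s:like}

As in \cite{BK}, the data are two independent streams of $n>4$ samples, one for each harmonic, in white Gaussian noise of variances $\sigma_1^2$ and $\sigma_2^2$. We also neglect sums of terms oscillating with the phase $2l\phi$, as is done there. The word ``exact'' refers to this model. With $A=\sum_ta^2$, $B=\sum_tb^2$ and $C=\sum_tab$ one finds
\be
\sum_ts_l^2=\A_l^\dagger M_l\A_l,\qquad
M_l=\frac{A+B}{8}\begin{pmatrix}1&(-1)^l\kappa\\(-1)^l\bar\kappa&1\end{pmatrix},\qquad
\kappa=\frac{A-B+2iC}{A+B}.
\ee
We assume $AB>C^2$, which means $|\kappa|<1$. We regard $\mathbb C^4$ as a real Euclidean space with the norm $\|\A\|^2=\sum_l\A_l^\dagger M_l\A_l/\sigma_l^2$.

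Let $X\in\mathbb C^4$ be the unconstrained linear least squares estimate of the amplitudes, and let $E_l$ be the residual sum of squares in stream $l$. Then
\be
X=\A+z,\qquad E_l/\sigma_l^2\sim\chi^2_{n-4},
\ee
where $z$ is a standard Gaussian vector in eight real dimensions and $z,E_1,E_2$ are independent. For known variances, the maximum likelihood (ML) signal minimizes $LS(\A')=\|X-\A'\|^2$. This is the function minimized numerically in \cite{BK}.

At a fixed orientation the fit is linear. Put $v_l=(e^{\zeta_l},e^{-\zeta_l})^{\mathsf T}$, $N_l^2=v_l^\dagger M_lv_l$, and
\be
\label{eq:ceta}
\tilde c_l(o)=\frac{v_l^\dagger M_lX_l}{N_l^2},\qquad
\eta_l(o)=\frac{\sqrt{\det M_l}}{N_l}\big(X_{l+}e^{-\zeta_l}-X_{l-}e^{\zeta_l}\big).
\ee
Lagrange's identity gives $X_l^\dagger M_lX_l=N_l^2|\tilde c_l|^2+|\eta_l|^2$. Thus $N_l\tilde c_l/\sigma_l$ and $\eta_l/\sigma_l$ are orthonormal complex coordinates of $X_l$, along $v_l$ and transverse to it. The best signal with orientation $o$ has amplitudes $\tilde c_l(o)$ and $LS=\sum_l|\eta_l|^2/\sigma_l^2$.

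We write $f\lesssim g$ or $f=O(g)$ if $|f|$ is at most a constant times $g$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constants depend only on $|\kappa|$ and, for confidence regions, on the confidence level. {\it They do not depend on the signal or on the noise.} A hypothesis $f\ll g$ means $f\le cg$ for a sufficiently small constant $c>0$ of the same kind.

\section{The signal-to-noise ratio in the weaker polarization}
\label{s:snr}

The SNRs of the harmonics are $\rho_l=\|\A_l\|$, and the total is $\rho=\|\A\|$. The SNR in the weaker circular polarization is defined by
\be
\rho_*^2=m_1^2+m_2^2,\qquad m_l^2=\frac{A+B}{8\sigma_l^2}\min\big(|\A_{l+}|^2,|\A_{l-}|^2\big).
\ee
For $\kappa=0$ and $\iota\le\pi/2$,
\be
\label{eq:rstar}
\rho_*^2=\frac{\rho_1^2}{1+\cot^4(\iota/2)}+\frac{\rho_2^2}{1+\cot^8(\iota/2)} .
\ee

In proofs we rescale each stream so that $M_l/\sigma_l^2$ has unit diagonal. Then $\|\cdot\|$ is comparable to the usual norm of $\mathbb C^4$. By the symmetry between the polarizations we may also assume $y\ge0$, so that $m_l=|\A_{l-}|$.

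For another orientation $o'$, let $D_l(o')$ be the distance from $\A_l$ to the complex line spanned by $v_l(o')$. Then $D=(D_1^2+D_2^2)^{1/2}$ is the distance from $\A$ to the nearest signal with orientation $o'$. The first lemma shows that both $D_l$ are governed by a single number.

\begin{lemma}
\label{l:global}
Let $\tau=\sech2y$, $\tau'=\sech2y'$, and $d^2=\tau\tau'[\sinh^2(y'-y)+\sin^2(\beta'-\beta)]$. Then
\be
\label{eq:global}
D_1(o')\asymp\rho_1d,\qquad D_2(o')\asymp\rho_2\,d\,(d+\tau),\qquad \rho_*\asymp\rho_1\tau+\rho_2\tau^2 .
\ee
\end{lemma}

\begin{pf}
We have $D_l\asymp\rho_ld_l$, where $d_l$ is the sine of the angle between the two lines in the usual norm of $\mathbb C^2$:
\[
d_l^2=\frac{|\det(v_l,v_l')|^2}{|v_l|^2|v'_l|^2}
=\frac{\sinh^2l(y'-y)+\sin^2(\beta'-\beta)}{\cosh2ly\,\cosh2ly'} .
\]
In particular $d_1=d$. Let $S$ be the numerator for $l=1$. Since $\sinh^22x=4\sinh^2x\,(1+\sinh^2x)$, the numerator for $l=2$ is $\asymp S(1+S)$. Also $\sech4y\asymp\tau^2$. Hence $d_2^2\asymp d^2(\tau\tau'+d^2)$.

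Write $e^{-2y}=\tan\vartheta$ and $e^{-2y'}=\tan\vartheta'$. Then $\tau=\sin2\vartheta$, $\tau'=\sin2\vartheta'$ and $d\ge|\sin(\vartheta'-\vartheta)|$, so
\be
\label{eq:tau}
|\tau'-\tau|\le2d .
\ee
Treating $d\le\tau/4$ and $d>\tau/4$ separately, we get $\tau\tau'+d^2\asymp(\tau+d)^2$. This proves the second relation. The third follows from $m_l\asymp\rho_le^{-2l|y|}\asymp\rho_l\tau^l$.
\end{pf}

The second lemma shows that the set of signals is nearly flat over distances small compared with $\rho_*$. For $\A\neq0$, let $\Pi$ be the orthogonal projector onto its six-dimensional tangent space at $\A$.

\begin{lemma}
\label{l:local}
There is a smooth parametrization $\A'=\A+u+\varrho(u)$ of signals by tangent vectors $u$ with $\|u\|\ll\rho_*$, such that $\varrho(0)=0$, $\nabla\varrho(0)=0$ and $\|\nabla^2\varrho\|\lesssim1/\rho_*$. For $y\geq0$, the vector $u$ is linear in the increments of $(\A_{1+},\A_{2+},y,\beta)$, and
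\be
\label{eq:unorm}
\|u\|\asymp|\delta\A_{1+}|+|\delta\A_{2+}|+\rho_*\big(|\delta y|+|\delta\beta|\big).
\ee
Every signal with $\|\A'-\A\|\ll\rho_*$ has this form, with $\|u\|\lesssim\|\A'-\A\|$.
\end{lemma}

\begin{pf}
The remaining components are $\A'_{l-}=\A'_{l+}e^{-2\zeta'_l}$. Define $u$ as the linearized change of the signal,
\[
u_l=\big(\delta\A_{l+},\ e^{-2\zeta_l}\delta\A_{l+}-2\A_{l-}\delta\zeta_l\big).
\]
Since $|e^{-2\zeta_l}|\le1$, Eq.~(\ref{eq:unorm}) follows. For $\|u\|\ll\rho_*$ we have $|e^{-2\zeta'_l}|\lesssim1$ and $|\A'_{l-}|\lesssim\rho_*$. Only $\A'_{l-}$ has nonzero second derivatives. They are $O(\rho_*)$ with respect to two angles, and $O(1)$ with respect to an angle and $\A'_{l+}$. With Eq.~(\ref{eq:unorm}), this bounds $\nabla^2\varrho$.

For the last claim, Lemma~\ref{l:global} gives $\|\A'-\A\|\ge D(o')\gtrsim\rho_*d/\tau$. Thus $d\ll\tau$, and $\tau'\asymp\tau$ by Eq.~(\ref{eq:tau}). The definition of $d$ now gives $|\delta y|+|\delta\beta|\lesssim d/\tau\lesssim\|\A'-\A\|/\rho_*$. Substitution in Eq.~(\ref{eq:unorm}) completes the proof.
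\end{pf}

\section{The Fisher matrix}
\label{s:fisher}

An infinitesimal change of orientation moves $\A_l$ in the transverse coordinate $\eta_l/\sigma_l$ by $w_l\,\delta\zeta_l$, where
\be
\label{eq:W}
w_l=\frac{2c_l\sqrt{\det M_l}}{\sigma_lN_l},\qquad
W_l:=|w_l|^2=\frac{4|\A_{l+}\A_{l-}|^2\det M_l}{\sigma_l^2\,\A_l^\dagger M_l\A_l}\asymp m_l^2 .
\ee
The longitudinal change is absorbed by $c_l$. After elimination of the amplitudes, the Fisher form for the orientation is therefore
\be
\label{eq:fisher}
\sum_lW_l\,|l\,\delta y+i\,\delta\beta|^2=\Gamma_y\,\delta y^2+\Gamma_\beta\,\delta\beta^2,\qquad
\Gamma_y=W_1+4W_2,\quad\Gamma_\beta=W_1+W_2 .
\ee
It is diagonal for every $\kappa$, and $\Gamma_y\asymp\Gamma_\beta\asymp\rho_*^2$. The Cram\'er--Rao variances of $\cos\iota$ and $\psi_o$ are $\sin^4\iota/\Gamma_y$ and $1/(4\Gamma_\beta)$.

In the linearized model the ML error in the signal is $\Pi z$. Its covariance $\Pi$ is the Cram\'er--Rao bound for $\A$. Let $e_l=\eta_l/\sigma_l$ at the true orientation. The angular increments of $\Pi z$ minimize $\sum_l|e_l-w_l\delta\zeta_l|^2$, so they are
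\be
\label{eq:ideal}
\delta y_z=\re(\bar w_1e_1+2\bar w_2e_2)/\Gamma_y,\qquad
\delta\beta_z=\im(\bar w_1e_1+\bar w_2e_2)/\Gamma_\beta .
\ee
These are independent centred Gaussians with variances $1/\Gamma_y$ and $1/\Gamma_\beta$.

A large total SNR does not guarantee that these forecasts can be met. We denote the standard normal distribution function by $\Phi$.

\begin{proposition}
\label{pr:floor}
For every signal there is a second one with the same $\iota$, $|G|$, $|H|$ and $\rho_*$ that has the following property. For at least one of the two, any given estimator of $\psi_o$ errs by $\pi/8$ or more with probability at least $\Phi(-\rho_*)$.
\end{proposition}

\begin{pf}
We use the standard two-point argument. Reversing the signs of $\A_{1-}$ and $\A_{2-}$ gives a signal at distance $2\rho_*$, with $\psi_o$ shifted by $\pi/4$ modulo $\pi/2$. An estimate with error below $\pi/8$ tells the two apart. By the Neyman--Pearson lemma, the error probabilities of any test between them sum to at least $2\Phi(-\rho_*)$.
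\end{pf}

For example, take $\kappa=0$, fix $\rho_1/\rho_2$, and let $\iota\to0$ with $\rho_*=2$. Then $\rho\to\infty$ and $\Gamma_\beta\to16$. The Fisher matrix predicts an error of $\pi/8$ or more with probability $2\Phi(-\pi)\simeq0.0017$ for both signals. No estimator achieves less than $\Phi(-2)\simeq0.023$ for both.

Small values of $\rho_*$ are common. For $\rho=8$ and $\rho_1/\rho_2=0.28$, the largest averaged ratio found in \cite{BK} for equal noise levels, Eq.~(\ref{eq:rstar}) gives $\rho_*<1.1$ whenever $|\cos\iota|\ge1/2$. These are half of all orientations.

\section{Data analysis method}
\label{s:method}

We first take the variances as known. Each harmonic alone is fitted exactly by the orientation $o_l=(y_l,\beta_l)$ with
\be
\label{eq:single}
y_l=\frac1{2l}\ln\left|\frac{X_{l+}}{X_{l-}}\right|,\qquad
\beta_l=\frac12\arg\frac{X_{l+}}{X_{l-}} .
\ee
Let $\hat W_l$ be $W_l$ of Eq.~(\ref{eq:W}) with $X_l$ in place of $\A_l$. Let $j$ be the harmonic with the larger $\hat W_l$, and $k$ the other one. Define a third orientation $o_3$ by
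\be
\label{eq:comb}
y_3=y_j+\frac{k^2\hat W_k}{\hat W_1+4\hat W_2}\tanh(y_k-y_j),\qquad
\beta_3=\beta_j+\frac{\hat W_k}{\hat W_1+\hat W_2}\,\frac{\sin2(\beta_k-\beta_j)}{2}.
\ee
The bounded functions limit the influence of a harmonic that is dominated by noise.

The estimate $\hat o=(\hat y,\hat\beta)$ is whichever of $o_1,o_2,o_3$ has the smallest $\sum_l|\eta_l|^2/\sigma_l^2$. The estimated signal $\hat\A$ has the amplitudes $\tilde c_l(\hat o)$. In the original parameters,
\be
\cos\hat\iota=\tanh\hat y,\qquad\hat\psi_o=\hat\beta/2,\qquad
\hat G=2\tilde c_1(\hat o)\cosh^2\hat y,\qquad\hat H=2\tilde c_2(\hat o)\cosh^2\hat y .
\ee
No iteration is involved.

\begin{theorem}
\label{th:est}
For every signal $\A\ne0$ and every $z$ for which no component of $X$ vanishes,
\be
\label{eq:main}
\|\hat\A-\A-\Pi z\|\lesssim\frac{\|z\|^2}{\rho_*+\|z\|}.
\ee
If $\|z\|\ll\rho_*$, then also
\be
\label{eq:mainang}
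|\hat y-y-\delta y_z|+|\hat\beta-\beta-\delta\beta_z|\lesssim\|z\|^2/\rho_*^2 .
\ee
The same bounds hold for any signal whose $LS$ does not exceed $LS(\hat\A)$, in particular for a global maximum of the likelihood.
\end{theorem}

\begin{pf}
Put $R=\|z\|$.

{\it Step 1: a bound for all $R$.} Since $X_l$ lies on the line spanned by $v_l(o_l)$, we have $D_l(o_l)\le R$. Of $o_1$ and $o_2$, take the one with the smaller $d$. The expressions for $D_1$ and $D_2$ in Eq.~(\ref{eq:global}) both increase with $d$, so both distances are $O(R)$ at this orientation. Hence $LS(\hat\A)\lesssim R^2$, and any signal that fits at least as well lies within $O(R)$ of $\A$. This proves Eq.~(\ref{eq:main}) unless $R\ll\rho_*$, which we assume from now on.

{\it Step 2: accuracy of $o_3$.} Call the harmonic $l$ loud if $R\ll m_l$, and quiet otherwise. For a loud harmonic, expansion of the logarithm gives
\[
ly_l+i\beta_l-\zeta_l=\frac12\Big(\frac{z_{l+}}{\A_{l+}}-\frac{z_{l-}}{\A_{l-}}\Big)+O(R^2/m_l^2)
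=\frac{e_l}{w_l}+O(R^2/m_l^2),
\]
and $\hat W_l=W_l[1+O(R/m_l)]$. For a quiet harmonic, $W_l$, $\hat W_l$ and $\bar w_le_l$ are all $O(R^2)$. In both cases $\hat W_l=W_l+O(R\rho_*)$. It follows that $j$ is loud, that $m_j\asymp\rho_*$, and that $y_j-y=O(R/\rho_*)$.

We claim that, for $l=1,2$,
\be
\label{eq:claim}
l^2\hat W_l\,[\,y_j-y+\tanh(y_l-y_j)\,]=l\re(\bar w_le_l)+O(R^2).
\ee
If $l$ is quiet, the bracket is bounded and both sides are $O(R^2)$. If $l$ is loud, then $y_l-y_j=O(R/m_l)$. The bracket then equals $\re(e_l/w_l)/l+O(R^2/m_l^2)$, which gives the claim.

The left sides of Eq.~(\ref{eq:claim}) sum to $(\hat W_1+4\hat W_2)(y_3-y)$. Dividing, and arguing in the same way for $\beta$, we obtain
\be
\label{eq:o3}
y_3-y=\delta y_z+O(R^2/\rho_*^2),\qquad\beta_3-\beta=\delta\beta_z+O(R^2/\rho_*^2).
\ee

{\it Step 3: selection by likelihood preserves this accuracy.} In the parametrization of Lemma~\ref{l:local}, $LS$ is $f(u)=\|z-u-\varrho(u)\|^2$. Put $\epsilon=R^2/\rho_*$. For $\|u\|\lesssim R$, the Hessian of $f$ is twice the identity plus $O(R/\rho_*)$. The gradient at $u=\Pi z$ is $O(\epsilon)$. Therefore
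\be
\label{eq:convex}
\tfrac12\|v\|^2-O(\epsilon\|v\|)\le f(\Pi z+v)-f(\Pi z)\le2\|v\|^2+O(\epsilon\|v\|)
\ee
for $\|v\|\lesssim R$. By Eqs.~(\ref{eq:unorm}) and (\ref{eq:o3}), some signal with orientation $o_3$ has $\|v\|\lesssim\epsilon$. Thus $LS(\hat\A)\le f(\Pi z)+O(\epsilon^2)$.

By Step 1, every signal that fits at least as well as $\hat\A$ has $\|v\|\lesssim R$. The left inequality in (\ref{eq:convex}) then forces $\|v\|\lesssim\epsilon$. Since $\varrho(u)=O(\epsilon)$, this proves Eq.~(\ref{eq:main}), and Eq.~(\ref{eq:unorm}) gives Eq.~(\ref{eq:mainang}).
\end{pf}

Taking Gaussian moments in Eq.~(\ref{eq:main}), we obtain, uniformly over all nonzero signals,
\be
\label{eq:moments}
\|\mathrm E[\hat\A]-\A\|+\|\mathrm{Cov}[\hat\A]-\Pi\|+\big|\,\mathrm E\|\hat\A-\A\|^2-6\,\big|\lesssim\frac1{1+\rho_*}.
\ee
For comparison, the unconstrained estimate has $\mathrm E\|X-\A\|^2=8$. By Eq.~(\ref{eq:mainang}), the estimates of $\cos\iota$ and $\psi_o$ are asymptotically normal with the Cram\'er--Rao variances along {\it every} sequence of signals with $\rho_*\to\infty$. This includes sequences that approach a face-on orientation or lack one harmonic. Proposition~\ref{pr:floor} shows that the condition $\rho_*\to\infty$ cannot be relaxed. If $\iota$ stays away from $0$ and $\pi$, then $\rho_*$ is comparable to $\rho$, and a Taylor expansion extends the efficiency to $\hat G$ and $\hat H$.

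Unknown variances are replaced by $E_l/(n-4)$. Theorem~\ref{th:est} is deterministic, so it applies in the norm defined by these estimates. A small relative error $\varepsilon$ in them changes $\Pi$ by $O(\varepsilon)$ and adds $O(\varepsilon\|z\|)$ to Eq.~(\ref{eq:main}).

\section{Exact confidence regions}
\label{s:conf}

For moderate $\rho_*$ we need error estimates that do not rely on the Fisher matrix. Both variances are now unknown. For a trial orientation $o$, use Eq.~(\ref{eq:ceta}) to compute
\be
U_l=E_l+|\eta_l|^2,\qquad
\xi_l=\frac{\eta_l}{|\eta_l|}\sqrt{(n-4)\ln\frac{U_l}{E_l}},\qquad
\tilde w_l=\frac{2\tilde c_l}{N_l}\sqrt{\frac{(n-2)\det M_l}{U_l}},
\ee
with $\xi_l=0$ if $\eta_l=0$. Split the normalized residual $\xi=(\xi_1,\xi_2)$ into the part that a change of orientation could remove and the rest:
\be
K=\frac{[\re(\bar{\tilde w}_1\xi_1+2\bar{\tilde w}_2\xi_2)]^2}{|\tilde w_1|^2+4|\tilde w_2|^2}
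+\frac{[\im(\bar{\tilde w}_1\xi_1+\bar{\tilde w}_2\xi_2)]^2}{|\tilde w_1|^2+|\tilde w_2|^2},\qquad
J=|\xi|^2-K .
\ee
We set $K=0$ if both $\tilde w_l$ vanish. Next define
\be
\label{eq:p}
\omega=\big(1+|\tilde w_1|^2+|\tilde w_2|^2\big)^{-1/2},\qquad Z=K+\omega J,\qquad
p(o)=\frac{e^{-Z/2}-\omega\,e^{-Z/(2\omega)}}{1-\omega},
\ee
with the limit $(1+Z/2)e^{-Z/2}$ at $\omega=1$. For a trial signal $\A'$ with orientation $o'$ and amplitudes $c'_l$, put
\be
\label{eq:Q}
Q(\A')=-2\ln p(o')+(n-2)\sum_l\ln\Big(1+\frac{N_l^2|\tilde c_l-c'_l|^2}{U_l}\Big),
\ee
where all quantities are evaluated at $o'$. The confidence regions for the orientation and for all six parameters are
\be
\mathcal C_2=\{o':p(o')\ge\alpha\},\qquad\mathcal C_6=\{\A':Q(\A')\le q_\alpha\},
\ee
where $q_\alpha$ is the $1-\alpha$ quantile of $\chi^2_6$. To describe their size we put, from here on,
\be
R=1+\|z\|,\qquad\varepsilon=\max_l\Big|\frac{E_l}{(n-4)\sigma_l^2}-1\Big|+\frac{\rho^2+R^2}{n}.
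\ee
The quantity $\varepsilon$ is small with high probability when $n$ is large compared with $1+\rho^2$.

\begin{theorem}
\label{th:conf}
(a) For all signals, all $\sigma_1,\sigma_2$ and all $n>4$, at the true parameters $p(o)$ is uniform on $[0,1]$ and $Q(\A)\sim\chi_6^2$. Both regions therefore have coverage exactly $1-\alpha$.

(b) If $\varepsilon\ll1$, then $D(o')\lesssim R$ throughout $\mathcal C_2$ and $\|\A'-\A\|\lesssim R$ throughout $\mathcal C_6$.

(c) If also $R\ll\rho_*$, then for all signals with $\|\A'-\A\|\lesssim R$,
\be
\begin{aligned}
Q(\A')&=\|\A'-\hat\A\|^2+O(R^3/\rho_*+\varepsilon R^2),\\
-2\ln p(o')&=\Gamma_y(y'-\hat y)^2+\Gamma_\beta(\beta'-\hat\beta)^2+O(R^3/\rho_*+\varepsilon R^2).
\end{aligned}
\ee
\end{theorem}

\begin{pf}
(a) At the true orientation the six variables $\eta_l,\tilde c_l,E_l$ are independent. Both $\eta_l/\sigma_l$ and $N_l(\tilde c_l-c_l)/\sigma_l$ are standard Gaussians in the plane. The ratio $E_l/U_l$ has the beta distribution with parameters $(n-4)/2$ and $1$, and is independent of $U_l$. Hence $|\xi_l|^2\sim\chi^2_2$. The phase of $\xi_l$ is uniform and independent of these quantities. So $\xi$ is a standard Gaussian in four real dimensions, independent of $\Sigma=(\tilde c_1,\tilde c_2,U_1,U_2)$.

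Given $\Sigma$, the weight $\omega$ is fixed, and so are the orthogonal vectors $(\tilde w_1,2\tilde w_2)$ and $(i\tilde w_1,i\tilde w_2)$. The statistic $K$ is the squared projection of $\xi$ on their real span. Thus $K$ and $J$ are conditionally independent $\chi^2_2$ variables. Equation~(\ref{eq:p}) is the tail probability of $K+\omega J$, so $p$ is uniform and independent of $\Sigma$.

The same beta identity, with $U_l/\sigma_l^2\sim\chi^2_{n-2}$, shows that each of the last two terms of Eq.~(\ref{eq:Q}) is $\chi_2^2$. They are independent functions of $\Sigma$. Hence $Q$ is a sum of three independent $\chi^2_2$ variables.

(b) Let $\tilde\A$ be the best signal with orientation $o'$, and write $D=D(o')$. Both $\|\tilde\A-\A\|$ and $\|X-\tilde\A\|$ are at most $D+R$. Since $|\eta_l|/\sigma_l\le\rho+R$, we have, uniformly in $o'$,
\be
\label{eq:known}
\xi_l=[1+O(\varepsilon)]\,\eta_l/\sigma_l,\qquad\tilde w_l=[1+O(\varepsilon)]\,w_l(\tilde\A).
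\ee
As $\omega\le1$, we have $p\le(1+Z/2)e^{-Z/2}$, so $Z\lesssim1$ on $\mathcal C_2$. The quantity $\rho_*$ is a Lipschitz function of the signal, so Eq.~(\ref{eq:W}) gives $1/\omega\lesssim\rho_*+D+R$. Consequently
\[
D^2\lesssim|\xi|^2+R^2\le Z/\omega+R^2\lesssim\rho_*+D+R^2,
\]
that is, $D\lesssim R+\sqrt{\rho_*}$. This proves $D\lesssim R$ unless $R^2\ll\rho_*$.

In that remaining case Lemma~\ref{l:local} applies, and $\tilde\A=\A+u+\varrho(u)$ with $\|u\|\lesssim\sqrt{\rho_*}$. The tangent projector at $\tilde\A$ is $\tilde\Pi=\Pi+O(\|u\|/\rho_*)$. Therefore
\be
\label{eq:score}
\tilde\Pi(X-\tilde\A)=\Pi z-u+O\big((R+\|u\|)^2/\rho_*\big).
\ee
The residual $X-\tilde\A$ is purely transverse. By Eq.~(\ref{eq:known}), the norm of the left side of Eq.~(\ref{eq:score}) is thus $\sqrt K+O(\varepsilon(R+\|u\|))$. Both error terms are small multiples of $R+\|u\|$. So $K\lesssim1$ implies $\|u\|\lesssim R$, and hence $D\lesssim R$.

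On $\mathcal C_6$, each term of Eq.~(\ref{eq:Q}) is at most $q_\alpha$. The first term gives $D\lesssim R$ as above, and the others give $\|\A'-\tilde\A\|\lesssim1$.

(c) Now $\|\tilde\A-\A\|\lesssim R\ll\rho_*$, so Eq.~(\ref{eq:score}) holds with $\|u\|\lesssim R$. Also $\omega\asymp1/\rho_*$ and $J\lesssim R^2$. Equation~(\ref{eq:p}) gives $-2\ln p=Z+O(\omega)=K+O(R^2/\rho_*)$. Up to the stated error, therefore,
\[
Q=\|\tilde\Pi(X-\tilde\A)\|^2+\|\tilde\A-\A'\|^2=\|\tilde\Pi(X-\tilde\A)+\tilde\A-\A'\|^2=\|\A+\Pi z-\A'\|^2 .
\]
The second equality holds because the two vectors are orthogonal, and the third follows from Eq.~(\ref{eq:score}). Theorem~\ref{th:est} allows $\A+\Pi z$ to be replaced by $\hat\A$.

Finally, $-2\ln p(o')$ is the minimum of $Q$ over the amplitudes. In the coordinates of Lemma~\ref{l:local}, the minimum of $\|\Pi z-u\|^2$ at fixed angles is $\Gamma_y(y'-y-\delta y_z)^2+\Gamma_\beta(\beta'-\beta-\delta\beta_z)^2$. Both minima are attained within $O(R)$ of $\A$. Equation~(\ref{eq:mainang}) completes the proof.
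\end{pf}

The scale in (b) is the smallest possible up to a constant factor. Let $\Phi(z_\alpha)=1-\alpha$. By the Neyman--Pearson lemma, any region for the orientation with coverage $1-\alpha$ contains $o'$ with probability at least $\Phi(z_\alpha-D(o'))$. No valid method can therefore reliably exclude orientations with $D$ of order one. Part (c) shows that exact coverage costs nothing in size as $\rho_*\to\infty$ and $\varepsilon\to0$.

\section{The moments of inertia}
\label{s:shape}

We order the moments as $I_1\le I_2\le I_3$, so that $0\le h_1\le h_0$. The four real numbers in $G$ and $H$ cannot fix the five stellar parameters in Eq.~(\ref{eq:GH}) \cite{BK,Jones15}. The next theorem states what they imply about $h_0$ and $h_1$.

\begin{theorem}
\label{th:shape}
For a given signal let
\be
P(\gamma)=\big[\im(He^{-2i\gamma})\big]^2+4\big[\im(Ge^{-i\gamma})\big]^2 .
\ee
Over all stars that produce this signal,
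\be
\inf h_1^2=\min_\gamma P(\gamma),\qquad\inf h_0^2=\max_\gamma P(\gamma),\qquad\sup h_1=\sup h_0=\infty .
\ee
The lower limit on $h_1$ is positive if and only if $\im(H\bar G^2)\ne0$.
\end{theorem}

\begin{pf}
Let $T=h_0\mathbf e_3\mathbf e_3^{\mathsf T}+h_1\mathbf e_2\mathbf e_2^{\mathsf T}$, where $\mathbf e_i$ are the principal axes and the spin is along the $z$ axis. For $\phi_o=0$,
\[
\mathbf e_3=(0,-\sin\theta,\cos\theta),\qquad\mathbf e_2=(-\sin\psi,\cos\theta\cos\psi,\sin\theta\cos\psi),
\]
and $\phi_o$ rotates these vectors about the spin axis. Equation~(\ref{eq:GH}) then reads
\[
H=T_{xx}-T_{yy}+2iT_{xy},\qquad G=i(T_{xz}+iT_{yz}).
\]
A rotation about the spin axis only shifts $\gamma$, so we may take $H\ge0$. Up to multiples of the identity, the tensors with given $G,H$ are
\[
T=\begin{pmatrix}H/2&0&G_2\\0&-H/2&-G_1\\G_2&-G_1&t\end{pmatrix},\qquad t\in\mathbb R .
\]
The amplitude $h_0$ is the gap between the extreme eigenvalues. The symmetry (\ref{eq:sym}) also admits $-T$, so $h_1$ can be either gap between adjacent eigenvalues. As $t\to-\infty$, one eigenvalue diverges while two stay bounded. Both suprema are therefore infinite.

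Suppose first that $\im(H\bar G^2)\neq0$, so that $H$, $G_1$ and $G_2$ are nonzero. The eigenvalues solve
\[
t=\lambda-\frac{G_2^2}{\lambda-H/2}-\frac{G_1^2}{\lambda+H/2},
\]
with one root in each of the three intervals cut out by $\pm H/2$. Two numbers $(x\pm g)/2$, with $g>0$, are eigenvalues for a common $t$ if and only if
\be
\label{eq:pair}
\frac{4G_2^2}{s+2xH}+\frac{4G_1^2}{s-2xH}=1,\qquad s:=g^2-x^2-H^2 .
\ee
Clearing the denominators adds only the point $(x,g)=(0,H)$, which does not affect the infima. It gives
\[
s=2|G|^2\pm2\,|xH+G^2| .
\]
The pair consists of the extreme eigenvalues exactly when both denominators in Eq.~(\ref{eq:pair}) are positive, that is, when $s>2|x|H$. By the triangle inequality this is the case of the upper sign.

Now put
\[
F(x,\gamma)=x^2+H^2+2|G|^2-2\re[(xH+G^2)e^{-2i\gamma}]=(x-H\cos2\gamma)^2+P(\gamma).
\]
The extreme gap satisfies $g_+^2(x)=\max_\gamma F$, and the adjacent gaps satisfy $g_-^2(x)=\min_\gamma F$. Hence $\min_xg_-^2=\min P$ and $g_+^2\ge\max P$.

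Let $x_0$ minimize the smooth function $g_+^2$, and let $\gamma_0$ maximize $F(x_0,\cdot)$. The parabola $F(\cdot,\gamma_0)$ touches $g_+^2$ from below at $x_0$, so its slope vanishes there. Thus $g_+^2(x_0)=P(\gamma_0)\le\max P$. This proves both formulas when $\im(H\bar G^2)\neq0$.

By Weyl's inequality, the eigenvalue gaps are Lipschitz in $(G,H)$ uniformly in $t$. The formulas therefore extend to all $G,H$ by continuity. Finally, $P$ has a zero exactly when some $\gamma$ makes $Ge^{-i\gamma}$ and $He^{-2i\gamma}$ both real, which means that $H\bar G^2$ is real.
\end{pf}

A generic waveform thus excludes small values of $I_2-I_1$ and allows arbitrarily large ones. Upper limits of the kind discussed in \cite{Pitkin} must rely on a prior or on the physics of the star.

For noisy data, define
\be
\underline h_1=\inf_{\mathcal C_6}\sqrt{\min_\gamma P},\qquad\underline h_0=\inf_{\mathcal C_6}\sqrt{\max_\gamma P}.
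\ee
By Theorems~\ref{th:conf}(a) and \ref{th:shape}, the inequalities $h_1\ge\underline h_1$ and $h_0\ge\underline h_0$ hold together with probability at least $1-\alpha$, for every star and every SNR. The limit $\underline h_1$ bounds both adjacent gaps, so $\underline h_1>0$ establishes triaxiality.

It remains to find when this happens. Let $\mathcal B$ be the set of signals with $\im(H\bar G^2)=0$. By Eqs.~(\ref{eq:GH}) and (\ref{eq:sym}), the signals of stars with $h_1=0$ are dense in $\mathcal B$.

\begin{theorem}
\label{th:triax}
Let $GH\ne0$, and let $\Delta\in[-\pi/2,\pi/2]$ equal $\arg H-2\arg G$ modulo $\pi$. The distance from $\A$ to $\mathcal B$ is
\be
\label{eq:rtri}
\rho_{\rm tri}\asymp|\Delta|\min(\rho_1,\rho_2,\rho_*).
\ee
If $\varepsilon\ll1$ and $R\ll\rho_{\rm tri}$, then $\underline h_1>0$. Conversely, any lower confidence limit for $h_1$ of level $1-\alpha$ is positive with probability at most $\Phi(\rho_{\rm tri}-z_\alpha)$.
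\end{theorem}

\begin{pf}
By Eq.~(\ref{eq:model}),
\be
\label{eq:closure}
\Delta=\arg\A_{2+}-2\arg\A_{1+}+\beta\pmod\pi .
\ee
We can reach $\mathcal B$ by multiplying $\A_1$ by $e^{i\Delta/2}$, or $\A_2$ by $e^{-i\Delta}$, or both $\A_{l-}$ by $e^{2i\Delta}$. Hence $\rho_{\rm tri}\le|\Delta|\min(\rho_1/2,\rho_2,2\rho_*)$.

For the lower bound, put $\mu=\min(\rho_1,\rho_2,\rho_*)$ and let $\A'\in\mathcal B$ lie at distance $\delta$ from $\A$. If $\delta\ll\mu$, then $\arg\A_{l+}$ changes by $O(\delta/\rho_l)$, and $\beta$ changes by $O(\delta/\rho_*)$ by Lemma~\ref{l:local}. Equation~(\ref{eq:closure}) then gives $|\Delta|\lesssim\delta/\mu$. Otherwise $\delta\gtrsim\mu\gtrsim|\Delta|\mu$. This proves Eq.~(\ref{eq:rtri}).

If $R\ll\rho_{\rm tri}$, Theorem~\ref{th:conf}(b) and Lemma~\ref{l:local} place $\mathcal C_6$ in a compact set of parameters disjoint from $\mathcal B$. There $\min P$ is continuous and positive, so $\underline h_1>0$.

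For the converse, a valid limit is positive with probability at most $\alpha$ whenever $h_1=0$. The Neyman--Pearson lemma, applied to such signals at distances tending to $\rho_{\rm tri}$, gives the stated bound.
\end{pf}

This offers an explanation of the difficulty reported in \cite{Pitkin}. Even when both harmonics are loud, the phase relation (\ref{eq:closure}) involves $\beta$, which cannot be measured without the weaker polarization. Fix a star with $\Delta\neq0$ and scale its amplitudes by a large factor $\Lambda$. Up to constants that depend on the star and the noise levels, $\rho_2$, $\rho_1$ and $\rho_*$ scale as $\Lambda$, $\Lambda\sin\iota$ and $\Lambda\sin^3\iota$. The fraction of isotropic orientations for which $\rho_{\rm tri}$ stays below a fixed threshold therefore falls only as $\Lambda^{-2/3}$.

\section{Conclusions}
\label{s:concl}

The six parameters of the two-harmonic pulsar signal can be estimated by explicit formulas with the asymptotic accuracy of the global likelihood maximum. The empirical threshold of \cite{BK} is replaced by a necessary and sufficient condition: the SNR in the weaker circular polarization must be large. At any SNR, Eqs.~(\ref{eq:p}) and (\ref{eq:Q}) give exact confidence regions without priors or injections. Through Theorem~\ref{th:shape} they yield lower limits on both differences of the principal moments of inertia.

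The results assume a known phase evolution and stationary Gaussian noise in each band. Coverage is over all noise realizations and is not conditioned on a detection. We have not evaluated the constants in the error bounds, which may grow as $|\kappa|\to1$, and we report no simulations. The coverage in Theorem~\ref{th:conf}(a), the bound in Proposition~\ref{pr:floor} and the limits in Theorem~\ref{th:shape} involve no such constants.

\end{document}
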